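\documentclass[12pt]{article}
\usepackage{amssymb,fullpage,amsmath}

\newcommand{\ceil}[1]{\left \lceil #1 \right \rceil}
\newcommand{\floor}[1]{\left \lfloor #1 \right \rfloor}
\newcommand{\size}[1]{\left \vert #1 \right \vert}

\def\qed{\hfill\rule{2mm}{2mm}\par\bigskip}
\def\PF{\noindent{\it Proof.}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{theorema}{Theorem}
\newenvironment{proof}{\PF}{\qed}

\begin{document}

\title{A short proof that subcubic graphs are 2-tone 8-colorable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
In a $t$-tone $k$-coloring of a graph $G$, every vertex receives $t$ out of $k$
colors, and two vertices at distance $d$ have at most $d-1$ colors in common.
The least $k$ for which such a coloring exists is written $\tau_t(G)$.
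Cranston, Kim, and Kinnersley proved that $\tau_2(G)\le 8$ whenever
$\Delta(G)\le 3$, as Bickle and Phillips had conjectured.  We give a short,
self-contained proof that colors the graph in a single pass, with no reducible
configurations.  We also give a one-paragraph proof of their upper bound for
trees, in the explicit form $\tau_t(T)\le\lceil 2t^2\sqrt{\Delta(T)}\,\rceil$.
\end{abstract}

\section{Introduction}

A proper coloring constrains only those pairs of vertices that are adjacent.
Tone coloring also constrains more distant pairs: each vertex gets several
colors, and the farther apart two vertices are, the more colors they may share.
The notion was suggested by Chartrand, first studied by Fonger, Goss, Phillips,
and Segroves~\cite{FGPS}, and developed by Bickle and Phillips~\cite{BP}.

All graphs here are finite and simple.  Let $[k]=\{1,\ldots,k\}$, let $d(u,v)$
be the distance from $u$ to $v$, and call $u$ a {\em second-neighbor} of $v$
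when $d(u,v)=2$.

\begin{definition}\cite{BP}
A {\em $t$-tone $k$-coloring} of $G$ gives each vertex $v$ a $t$-element set
$f(v)\subseteq[k]$ in such a way that $\size{f(u)\cap f(v)}<d(u,v)$ whenever
$u\ne v$.  The least $k$ for which this is possible is the {\em $t$-tone
chromatic number} $\tau_t(G)$.
\end{definition}

The elements of $[k]$ are {\em colors} and its $t$-element subsets are {\em
labels}; we abbreviate $\{a,b\}$ to $ab$.  Passing to a subgraph cannot
decrease distances, so it cannot increase $\tau_t$.

The complete graph of degree $r$ has 2-tone chromatic number $2r+2$, and Bickle
and Phillips proposed that this is the worst case.

\begin{conjecture}\cite{BP}
Every graph $G$ satisfies $\tau_2(G)\le 2\Delta(G)+2$.
\end{conjecture}

Cranston, Kim, and Kinnersley~\cite{CKK} settled the case of maximum degree 3.
Our main purpose, carried out in Section~\ref{2tone}, is to give a simpler
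proof of their theorem.

\begin{theorema}\label{main}\cite{CKK}
Every graph with maximum degree at most 3 has a 2-tone 8-coloring.
\end{theorema}

The proof in~\cite{CKK} takes a smallest counterexample, shows that it is
3-regular and has no induced $K_{2,3}$, deletes a shortest cycle, and colors
the rest after adding auxiliary edges.  It then travels around the cycle,
keeping three labels available at each vertex.  It uses four extension lemmas,
and starting the journey takes three cases, two of which divide further.

We owe our outline to~\cite{CKK}.  We too leave a shortest cycle until the end,
carry a choice of labels around it, and arrange that the last vertex has two
neighbors sharing a color.  The count of nine labels in Lemma~\ref{pass} also
occurs there.  Coloring greedily toward a vertex with two like-colored
neighbors goes back to Lov\'asz's proof of Brooks' Theorem~\cite{L}.  The
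simplification comes from two further observations.  First, it is enough to
carry {\em two} labels around the cycle, and this requires no information about
second-neighbors.  Second, if the two neighbors that are to share a color are
colored simultaneously, then one count starts the journey, whatever the
surrounding labels are.  As a result we need no smallest counterexample, no
reduction of $K_{2,3}$, no auxiliary edges, and none of the three cases.

Later work on tone coloring of sparse graphs includes~\cite{AT,CL}.  Al Bazzal
and Togni~\cite{AT}, who attribute Theorem~\ref{main} to~\cite{CKK}, also list
two papers of Dong on upper bounds.  We have not been able to consult these two
papers, and they may contain another proof.  Our comparison is therefore
with~\cite{CKK}, the only proof we have seen.

In Section~\ref{ttone} we shorten the proof of the other principal result
of~\cite{CKK}, that $\tau_t(T)=\Theta(\sqrt{\Delta(T)})$ for trees $T$ and
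fixed $t\ge2$.  We obtain it in the following form.

\begin{theorema}\label{maintree}
If $T$ is a tree with maximum degree $r\ge1$, then
$\sqrt{t(t-1)r}\le\tau_t(T)\le\ceil{2t^2\sqrt r}$ for every positive integer
$t$.
\end{theorema}

Bennett and Nichols~\cite{BN} observed this lower bound.  Using a hypergraph
matching theorem, they also showed that it is asymptotically exact for fixed
$t\ge 2$ and large $r$.  Our constant is weaker, but the proof is a single
union bound.

\section{2-tone Coloring}\label{2tone}

Throughout this section, labels are 2-element subsets of $[8]$.  Thus neighbors
must get disjoint labels, and second-neighbors must get different labels.  We
borrow some terms from~\cite{CKK}.

\begin{definition}
A {\em partial coloring} of $G$ assigns labels to some of the vertices subject
to these two rules, with distances measured in $G$.  A color is {\em free} at
an uncolored vertex $v$ if no neighbor of $v$ uses it.  A label is {\em valid}
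for $v$ if both its colors are free at $v$ and it is not the label of a
second-neighbor of $v$.
\end{definition}

Suppose that a vertex has two valid labels $P$ and $Q$.  If we postpone the
choice between them, then an uncolored neighbor loses only those labels that
meet both $P$ and $Q$.  There are few of these.

\begin{lemma}\label{both}
Let $P$ and $Q$ be distinct labels, and let $S$ be a set of $s\ge5$ colors.  At
most $s$ labels contained in $S$ meet both $P$ and $Q$.  If
$P\cup Q\not\subseteq S$, then at most $s-1$ do.
\end{lemma}
\begin{proof}
If $P$ and $Q$ are disjoint, then only four labels meet both.  If $P=ab$ and
$Q=ac$, then a label meeting both contains $a$ or equals $bc$.  At most $s-1$
labels in $S$ contain $a$, so there are at most $s$ in all, with equality only
when $a,b,c\in S$.
\end{proof}

It follows that a choice of two labels can be handed from one vertex to the
next.

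\begin{lemma}\label{pass}
Let $xyz$ be a path of uncolored vertices in a partially colored 3-regular
graph.  If $x$ has at least two valid labels, then $x$ can be colored so that
$y$ has at least two valid labels.
\end{lemma}
\begin{proof}
Let $P$ and $Q$ be distinct valid labels for $x$.  Since $y$ has at most one
colored neighbor, we can choose six colors that are free at $y$.  By
Lemma~\ref{both}, at least nine of the fifteen labels on these colors are
disjoint from $P$ or from $Q$.  As $y$ has at most six second-neighbors, at
least three of the nine are valid for $y$.  Two of these three are disjoint
from the same member of $\{P,Q\}$; give that member to $x$.
\end{proof}

These two lemmas are all that we need for Theorem~\ref{main}.

\begin{theorem}
Every graph $G$ with maximum degree at most 3 has a 2-tone 8-coloring.
\end{theorem}
\begin{proof}
The graph $G$ lies in a 3-regular graph: take two copies, join each vertex of
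degree less than 3 to its twin, and repeat.  So we may assume that $G$ is
3-regular and connected.  We may also assume $G\ne K_4$, since $K_4$ can be
colored $12,34,56,78$.

Let $C=v_1\cdots v_m$ be a shortest cycle.  It has no chord, so each $v_i$ has
exactly one neighbor $u_i$ off $C$.  Since $G\ne K_4$, the $u_i$ are not all
equal, and we may number $C$ so that $u_m\ne u_1$.  Put $w=u_m$, and note that
$d(w,v_1)=2$.  Apart from $v_m$, the only possible neighbor of $w$ on $C$ is
$v_2$, since an edge $wv_j$ with $3\le j<m$ would give the shorter cycle
$wv_j\cdots v_m$.

Six paths of length 2 start at each vertex.  If the vertex is on $C$ or
adjacent to $C$, then at least two of these paths end on $C$.  Hence
\begin{equation}\label{four}
\text{each $v_i$ and each $u_i$ has at most four second-neighbors off $C$.}
\end{equation}

{\bf Step (1):} {\em The vertices off $C$, except $w$.}
Color these one at a time, taking those farthest from $C$ first.  When we reach
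$u$, follow a shortest path from $u$ to $C$, continuing along $C$ if necessary.
The first two vertices after $u$ are uncolored.  So $u$ has at least four free
colors and at most five colored second-neighbors.  Since $\binom42>5$, it has a
valid label.

\medskip
{\bf Step (2):} {\em The vertices $v_1$ and $w$.}
Let $B$ be the set of colors on the neighbors of $w$, enlarged arbitrarily to
size 3 if it is smaller.  Thus $\size B\in\{3,4\}$.  Consider the valid labels
for $w$ that avoid $B$, and let $A$ be their union.  By~\eqref{four}, if
$\size B=4$, then there are at least $\binom42-4=2$ such labels, so
$\size A\ge3$.  If $\size B=3$, then there are at least $\binom52-4=6$, so
$\size A\ge4$.

Viewed as edges, the labels $ab$ with $a\in A$ and $b\in B$ therefore include a
copy of $K_{3,4}$.  Deleting two vertices from $K_{3,4}$ leaves at least four
edges, so at least four of these labels avoid the two colors on $u_1$, the only
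colored neighbor of $v_1$.  Since $w$ is uncolored, \eqref{four} shows that
$v_1$ has at most three colored second-neighbors.  Hence some such label $ab$
is valid for $v_1$.  By the definition of $A$, some label $ac$ with $c\notin B$
is valid for $w$.  As $ab\ne ac$ and $d(v_1,w)=2$, we may give $ab$ to $v_1$
and $ac$ to $w$.

\medskip
{\bf Step (3):} {\em The vertices $v_2,\ldots,v_{m-2}$.}
The only colored vertex of $C$ is $v_1$.  So $v_2$ has at least four free
colors and, by~\eqref{four}, at most four colored second-neighbors.  Thus it
has at least two valid labels.  Apply Lemma~\ref{pass} to $v_iv_{i+1}v_{i+2}$
for $i=2,\ldots,m-2$ in turn (for $m=3$ there is nothing to do).  Now only
$v_{m-1}$ and $v_m$ are uncolored, and $v_{m-1}$ has two distinct valid labels
$P$ and $Q$.

\medskip
{\bf Step (4):} {\em The vertices $v_{m-1}$ and $v_m$.}
The set of free colors at $v_m$ is $S=[8]-\{a,b,c\}$.  From the ten labels
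contained in $S$, discard those that
\begin{enumerate}
\item[(i)] appear on a neighbor of $v_1$ or of $w$,
\item[(ii)] appear on a neighbor of $v_{m-1}$, or
\item[(iii)] meet both $P$ and $Q$.
\end{enumerate}

Rule (i) discards at most three labels.  Indeed, $v_1$ and $w$ together have at
most four neighbors besides $v_m$, and at most three if $w$ is adjacent to
$v_2$.  If $w$ is not adjacent to $v_2$, then it has two neighbors off $C$.
Their labels differ, so $B$ was not enlarged.  Hence one of these labels
contains $b$ and is not contained in $S$.

Rules (ii) and (iii) together discard at most six labels.  If
$P\cup Q\not\subseteq S$, then they discard at most $2+4$, by Lemma~\ref{both}.
If $P\cup Q\subseteq S$, then a label discarded by (ii) lies in $S-(P\cup Q)$,
which has at most two colors; so they discard at most $1+5$.

Some label $R$ therefore remains, and by symmetry we may assume that it is
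disjoint from $P$.  Give $P$ to $v_{m-1}$.  Then $R$ avoids the labels on all
three neighbors of $v_m$, and by (i) and (ii) it appears on no second-neighbor
of $v_m$.  Giving $R$ to $v_m$ finishes the coloring.
\end{proof}

\section{General $t$-tone Coloring}\label{ttone}

We turn to Theorem~\ref{maintree}.  As in~\cite{CKK}, we color greedily and
bound the number of forbidden labels.  The argument there uses $t+1$ disjoint
sets of colors to keep nearby levels of the tree apart.  This is unnecessary if
the levels are colored in order, as they are in~\cite{BN}.  For completeness we
include the proof of the lower bound, which is taken
from~\cite[Observation~1]{BN}.

\begin{theorem}
If $T$ is a tree with maximum degree $r\ge1$, then
$\sqrt{t(t-1)r}\le\tau_t(T)\le\ceil{2t^2\sqrt r}$ for every positive integer
$t$.
\end{theorem}
\begin{proof}
Let $k=\ceil{2t^2\sqrt r}$.  Root $T$, and color its vertices in non-decreasing
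order of depth.  When we reach $v$, no colored vertex is deeper than $v$, so a
path of length $d$ from $v$ to a colored vertex begins with $\ceil{d/2}$ steps
toward the root.  Hence at most $r^{\floor{d/2}}$ colored vertices lie at
distance $d$ from $v$.  A uniformly random $t$-element subset of $[k]$ shares
$d$ or more colors with a given label with probability at most
$\binom td(t/k)^d\le(t^2/k)^d$.  The probability that it cannot be used on $v$
is therefore at most
$$\sum_{d=1}^t r^{d/2}\left(\frac{t^2}{k}\right)^d\le\sum_{d=1}^t2^{-d}<1,$$
so $v$ can be colored.

For the lower bound, take a $t$-tone $\ell$-coloring of $T$ and a vertex of
degree $r$.  No pair of colors appears together on two of its neighbors.  Thus
$r\binom t2\le\binom{\ell}{2}$, which gives $\ell\ge\sqrt{t(t-1)r}$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{AT}
H.~Al Bazzal and O.~Togni,
$t$-tone colorings of outerplanar and Halin graphs,
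arXiv:2603.18674 (2026).

\bibitem{BN}
P.~Bennett and J.~Nichols,
Some progress on $t$-tone coloring,
arXiv:2510.13382 (2025).

\bibitem{BP}
A.~Bickle and B.~Phillips,
$t$-tone colorings of graphs,
{\em Util. Math.} 106 (2018), 85--102.

\bibitem{CKK}
D.~W.~Cranston, J.~Kim, and W.~B.~Kinnersley,
New results in $t$-tone coloring of graphs,
{\em Electron. J. Combin.} 20(2) (2013), \#P17; arXiv:1108.4751.

\bibitem{CL}
D.~W.~Cranston and H.~LaFayette,
The $t$-tone chromatic number of classes of sparse graphs,
{\em Australas. J. Combin.} 86(3) (2023), 458--476.

\bibitem{FGPS}
N.~Fonger, J.~Goss, B.~Phillips, and C.~Segroves,
Math 6450: Final report,
Western Michigan University (2009).

\bibitem{L}
L.~Lov\'asz,
Three short proofs in graph theory,
{\em J. Combin. Theory Ser. B} 19 (1975), 269--271.

\end{thebibliography}

\end{document}
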